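\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\sT}{\mathcal{T}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sE}{\mathcal{E}}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title[Connectivity of spectral gaps]{Moving handles and the connectivity of spectral gaps for large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two points of the Teichm\"uller space of genus $g$ are joined by a path along which each of the Laplace eigenvalues $\lambda_1,\dots,\lambda_{2g-2}$ stays above $c$ times the smaller of its two end values, where $c>0$ does not depend on the genus. Thus, up to a universal constant, all superlevel sets of these eigenvalues are connected. The proof uses restricted invertibility to set free half of the handles of an arbitrary hyperbolic surface.
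\end{abstract}

\maketitle

\section{Introduction}\label{int}
Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, with Teichm\"uller space $\sT_g$, mapping class group $\Mod_g$ and moduli space $\sM_g=\sT_g/\Mod_g$. Each $X\in\sT_g$ carries a hyperbolic metric, whose Laplacian has eigenvalues
\[0=\lambda_0(X)<\lambda_1(X)\leq\lambda_2(X)\leq\cdots.\]
Much is now known about how large these functions can be. Hide--Magee \cite{HM} proved that $\sup\lambda_1\to\frac14$ as $g\to\infty$, and according to the recent preprint \cite{Ram} there are surfaces with $\lambda_1>\frac14$ in every large genus. Wu--Zhang--Zhu \cite{WZZ} used degenerations to obtain gaps $\lambda_i-\lambda_{i-1}\geq\frac14-o(1)$ at every index $i\leq 2g-2$.

This paper concerns the shape of the functions $\lambda_i$ below their suprema. Can one pass from one well connected surface to another without creating a bottleneck on the way? Can a surface be trapped near a local maximum of $\lambda_1$, cut off from better surfaces by a deep valley? Our main result answers both questions up to a factor that is independent of the genus.

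\begin{theorem}\label{mt}
There is a universal constant $c>0$ with the following property. For every $g\geq 2$ and all $X,X'\in\sT_g$, there is a continuous path $\{X_t\}_{0\leq t\leq 1}$ in $\sT_g$ from $X$ to $X'$ such that
\[\lambda_i(X_t)\geq c\cdot\min\{\lambda_i(X),\lambda_i(X')\}\]
for all $t\in[0,1]$ and all $1\leq i\leq 2g-2$.
\end{theorem}

\begin{rem*}
Nothing is assumed about $X$ and $X'$. They may have short geodesics, their eigenvalues may be arbitrarily small, and their markings may differ by any mapping class. One path serves all the indices.
\end{rem*}

\begin{corollary}\label{cor}
There is a universal constant $c>0$ such that the following hold.
\begin{enumerate}
\item For every $\lambda>0$ and $1\leq i\leq 2g-2$, the set $\{\lambda_i\geq\lambda\}$ lies in a single path component of $\{\lambda_i\geq c\lambda\}$, both in $\sT_g$ and in $\sM_g$.
\item For every $\epsilon>0$ and all large $g$, every $X\in\sT_g$ can be deformed to a surface with $\lambda_1>\frac14-\epsilon$ through surfaces with $\lambda_1\geq c\lambda_1(X)$.
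\end{enumerate}
\end{corollary}

\noindent The first item is immediate. For the second, either $X$ already has $\lambda_1>\frac14-\epsilon$, or we take $X'$ from \cite{HM}.

The constant $c$ that we obtain is small. We do not prove the sharp form of Theorem \ref{mt}, in which the loss would tend to zero as $g\to\infty$; see the remark at the end of the paper.

Theorem \ref{mt} is deduced from the following statement.

\begin{proposition}[Deformation Principle]\label{dp}
There are universal constants $c_0,c_1>0$ and, for each $g\geq2$, a path connected $\Mod_g$-invariant set $\sU_g\subset\sT_g$ such that
\begin{enumerate}
\item $\lambda_1\geq c_0$ on $\sU_g$;
\item every $X\in\sT_g$ is joined to $\sU_g$ by a path on which $\lambda_i\geq c_1\lambda_i(X)$ for all $1\leq i\leq 2g-2$.
\end{enumerate}
\end{proposition}

\subsection*{Proof sketch of Theorem \ref{mt}.}
We first replace $X$ by a graph $\Gamma\subset\Sigma_g$ of bounded valence with $O(g)$ edges. The restricted invertibility theorem, applied to the cycle space of $\Gamma$, gives a spanning subgraph $W$ that has at most half of the genus but carries a fixed proportion of the energy of \emph{every} function. We convert the rest of the genus into tubes attached to $W$. The ends of these tubes can travel anywhere on the surface, while $W$ keeps the eigenvalues from dropping. We arrange some of the tubes in the pattern of an expander graph. From then on they provide a uniform spectral gap, so $W$ can be dismantled and the surface brought to a standard form. Finally, one travelling tube is enough to generate the mapping class group, which takes care of the marking.

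\subsection*{Plan of the paper.}
Section \ref{pre} reviews earlier work and collects facts on mapping classes, surfaces and graphs. In Section \ref{sec-maps} we pass between surfaces and embedded graphs. In Section \ref{sec-tubes} we create and move tubes. Proposition \ref{dp} and Theorem \ref{mt} are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{pre}
The letters $c,C$ denote positive constants that may change from line to line. They are universal unless a dependence is indicated.

\subsection{Teichm\"uller space and mapping classes}
Let $d_T$ be the Teichm\"uller distance. Any two points of $\sT_g$ are joined by a $d_T$-geodesic.

\begin{lemma}\label{qc}
If $d_T(X,X')\leq D$, then $\lambda_i(X')\geq c(D)\lambda_i(X)$ for all $i$.
\end{lemma}
\begin{proof}
By Douady--Earle \cite{DE}, a $K$-quasiconformal map between hyperbolic surfaces is homotopic to a bi-Lipschitz map whose constant depends only on $K$. Now apply the min-max principle.
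\end{proof}

We write $T_a$ for the Dehn twist about a simple closed curve $a$, and refer to \cite{FM} for the standard facts on mapping classes that we use.

\begin{lemma}\label{gen}
Let $a$ be a non-separating simple closed curve in $\Sigma_g$. Then $\Mod_g$ is generated by $T_a$ and the twists about the simple closed curves that cross $a$ exactly once.
\end{lemma}
\begin{proof}
The Humphries generators are twists about non-separating curves, any two of which are disjoint or cross once. We may assume that $a$ is one of these curves. Let $\gamma$ be another one, disjoint from $a$. Whether or not $a\cup\gamma$ separates, there is a curve $b$ crossing each of $a$ and $\gamma$ once. Then $b'=T_\gamma(b)$ also crosses $a$ once, and $T_b(b')=\gamma$. Hence $T_\gamma=T_bT_{b'}T_b^{-1}$.
\end{proof}

\subsection{Eigenvalues of hyperbolic surfaces}
In a fixed genus, Schoen--Wolpert--Yau \cite{SWY} showed that $\lambda_i$, for $i\leq 2g-3$, is comparable to the least length of a system of closed geodesics cutting the surface into $i+1$ pieces. The constants in this comparison necessarily depend on the genus; for $i=1$ the optimal order of the lower one is $g^{-2}$, by Wu--Xue \cite{WX}. Lemma \ref{qc} does not give uniform control either, since the thick part of $\sM_g$ has diameter of order $\ln g$, by Rafi--Tao \cite{RT}.

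The earlier result closest to ours in subject is due to Mondal \cite{Mondal}, who proved that $\{\lambda_1>\frac14\}$ is unbounded in $\sM_2$ and disconnects it. In large genus, the sets $\{\lambda_1>\frac14-\epsilon\}$ have Weil--Petersson probability tending to one, by Anantharaman--Monk \cite{AM}; see \cite{Petri} for a survey. Such results on measure do not exclude small components lying far from the rest. For the systole, Fortier Bourque--Rafi \cite{FBR} constructed many local maxima.

Our use of graphs follows a long tradition, for which see \cite{Buser}. In particular, gluing ideal polygons along a ribbon graph and filling in the cusps is the construction of Brooks--Makover \cite{BM}, and local moves on graphs are used to travel through $\sM_g$ in \cite{RT}.

We write $\sE(f)=\int|\nabla f|^2$ for the Dirichlet energy, which is conformally invariant. We shall use two standard facts. First, holomorphic maps do not increase the hyperbolic metric (Schwarz--Pick). Second, if $f$ is supported in an embedded annulus in a hyperbolic surface, then
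\begin{equation}\label{annulus}
\|f\|^2\leq 4\,\sE(f).
\end{equation}
Indeed, $f$ lifts to a quotient of the hyperbolic plane by a cyclic group, and the spectrum of such a quotient begins at $\frac14$.

\subsection{Eigenvalues of graphs}
Graphs are finite and may have loops and multiple edges. For a function $F$ on the vertices of a graph $\Gamma$, put
\[\sE_\Gamma(F)=\sum_{\text{edges }uv}|F(u)-F(v)|^2.\]
Let $0=\mu_0(\Gamma)\leq\mu_1(\Gamma)\leq\cdots$ be the eigenvalues of this form with respect to counting measure. They do not decrease when edges are added. They are at most $2\Delta$ if the valence is at most $\Delta$.

We need the restricted invertibility theorem of Bourgain--Tzafriri \cite{BT}, in the following form.

\begin{theorem}[Spielman--Srivastava \cite{SS}]\label{ri}
Let $v_1,\dots,v_m$ be vectors in a Euclidean space of dimension $b$ with $\sum_jv_jv_j^{T}=I$, and let $0<\epsilon<1$. Then there is a set $S\subset\{1,\dots,m\}$ with $|S|\geq\lfloor\epsilon^2b\rfloor$ such that, for all real numbers $x_j$,
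\[\Big\|\sum_{j\in S}x_jv_j\Big\|^2\geq(1-\epsilon)^2\,\frac bm\sum_{j\in S}x_j^2.\]
\end{theorem}

The next lemma is an unweighted relative of the ultrasparsifiers of spectral graph theory; compare \cite{KMST}.

\begin{lemma}\label{sparse}
Let $\Gamma$ be a connected graph with $m$ edges and first Betti number $b\geq1$, and let $0<\delta<1$. Then $\Gamma$ has a connected spanning subgraph $W$, with first Betti number at most $\delta b+1$, such that for all $F$
\[\sE_\Gamma(F)\leq\Big(1+\frac{4m}{\delta^2b}\Big)\sE_W(F).\]
\end{lemma}
\begin{proof}
Orient the edges, and let $\Pi$ be the orthogonal projection of $\mathbb R^m$ onto the cycle space. Apply Theorem \ref{ri} to the projections of the coordinate vectors, with $\epsilon=\sqrt{1-\delta}\leq1-\delta/2$. This gives a set $S$ of at least $(1-\delta)b-1$ edges such that $\|\Pi\omega\|^2\geq\frac{\delta^2b}{4m}\|\omega\|^2$ for all $\omega$ supported on $S$.

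Let $W=\Gamma-S$, and split the coboundary of $F$ as $dF=\omega_S+\omega_W$ according to the two sets of edges. Since $\Pi\,dF=0$,
\[\frac{\delta^2b}{4m}\|\omega_S\|^2\leq\|\Pi\omega_S\|^2=\|\Pi\omega_W\|^2\leq\sE_W(F).\]
This proves the inequality. It also shows that $W$ is connected, so its first Betti number is $b-|S|\leq\delta b+1$.
\end{proof}

\begin{lemma}\label{overlay}
Let $R$ be a tree of valence at most $\Delta$ with $N$ vertices, where $g\leq N\leq Ag$. One can add at most $g/8$ edges to $R$, with at most $3\Delta$ new half-edges at each vertex, so that the resulting graph has $\mu_1\geq c(A,\Delta)$.
\end{lemma}
We call such a set of edges an \emph{overlay} for $R$.
\begin{proof}
If $g<48$, then $N$ is bounded and no edges are needed. Otherwise let $n=2\lfloor g/24\rfloor$, and fix a cubic expander graph on $n$ vertices, with $\mu_1\geq c$ (see \cite{HLW}). The closed walk around $R$ has length $2N-2$ and uses each edge twice. Cut it into $n$ nonempty pieces of length at most $C(A)$, with initial vertices $x_1,\dots,x_n$. A vertex occurs at most $\Delta$ times in this list. Join the $x_j$ in the pattern of the expander, and call the result $H$.

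Given $F$, let $\bar F$ be the average of the numbers $F(x_j)$. Every vertex lies on one of the pieces, so
\[\sum_v|F(v)-\bar F|^2\leq C(A)\Big(\sE_R(F)+\sum_{j=1}^n|F(x_j)-\bar F|^2\Big)\leq C(A)\,\sE_H(F).\qedhere\]
\end{proof}

\section{Hyperbolic surfaces and embedded graphs}\label{sec-maps}
A \emph{map} is a connected graph with at least one edge, embedded in a closed oriented surface so that all faces are open discs. Up to homeomorphism, a map is the same as a \emph{ribbon graph}: a connected graph with a cyclic order of the half-edges at each vertex. A \emph{corner} is the sector between two consecutive half-edges.

\begin{def*}
Let $\Gamma$ be a map in $\Sigma_g$. Choose a center in each face and join it to the corners of that face. These arcs cut $\Sigma_g$ into quadrilaterals, each having one edge of $\Gamma$ as a diagonal. Making each quadrilateral a unit square defines a complex structure, and hence a point $X(\Gamma)\in\sT_g$.
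\end{def*}

Our maps will have bounded valence, but their faces may be arbitrarily long.

\begin{lemma}\label{lower}
If $\Gamma$ has $N$ vertices and valence at most $\Delta$, then
\[\lambda_i(X(\Gamma))\geq c(\Delta)\,\mu_i(\Gamma)\qquad(1\leq i<N).\]
\end{lemma}
\begin{proof}
Remove the vertices of all the squares. The complete hyperbolic metric on what remains makes each square a regular ideal quadrilateral. By Schwarz--Pick, it dominates the hyperbolic metric of $X(\Gamma)$.

For a smooth function $f$ on $X(\Gamma)$, let $f_e$ be its mean over the ideal quadrilateral $Q_e$ of the edge $e$. An ideal polygon satisfies a Poincar\'e inequality, since its double is a connected hyperbolic surface of finite area. Applying this to one quadrilateral, and to two quadrilaterals glued along a side, gives
\[\int_{Q_e}|f-f_e|^2\leq C\int_{Q_e}|\nabla f|^2,\qquad |f_e-f_{e'}|^2\leq C\int_{Q_e\cup Q_{e'}}|\nabla f|^2\]
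whenever $e$ and $e'$ are consecutive at a vertex. For each vertex $v$, choose an edge $e$ at $v$ and put $F(v)=f_e$. Summing the inequalities above, we get
\[\sE_\Gamma(F)\leq C(\Delta)\sE(f),\qquad\|f\|^2_{X(\Gamma)}\leq C(\Delta)\big(\|F\|^2+\sE(f)\big).\]
Require $F$ to be orthogonal to the eigenvectors for $\mu_0,\dots,\mu_{i-1}$. These are $i$ linear conditions on $f$, and they imply $\|f\|^2\leq C(\Delta)(\mu_i^{-1}+1)\sE(f)$. The lemma follows because $\mu_i\leq2\Delta$.
\end{proof}

Suppose that half-edges of two different edges $e,e'$ are consecutive at a vertex. A \emph{slide} moves that end of $e$ along the adjacent side of $e'$ to the other end of $e'$. A \emph{move} is a slide, or the insertion or removal of a loop that bounds a face by itself. Moves take maps in $\Sigma_g$ to maps in $\Sigma_g$ with the same vertices.

\begin{lemma}\label{moves}
\begin{enumerate}
\item If $\Gamma$ and $\Gamma'$ differ by a move, then $d_T(X(\Gamma),X(\Gamma'))\leq C$.
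\item If $\Gamma$ has valence at most $\Delta$ and the edge $a$ is a loop, then $T_a$ displaces $X(\Gamma)$ by at most $C(\Delta)$.
\item Suppose $\Gamma'$ is obtained from the map $\Gamma$ by drawing an edge inside a face, between two of its corners. Then $\Gamma$ and $\Gamma'$ are joined by moves, through maps consisting of $\Gamma$ and one more edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In a slide, the squares of $e$ and $e'$ form a hexagon, and their common side is replaced by another main diagonal of this hexagon. The square of a loop that bounds a face is folded onto a bigon. Together with a neighbouring square it forms a quadrilateral, which becomes a single square when the loop is removed. In both cases the two flat structures on the polygon are related by one of finitely many bi-Lipschitz homeomorphisms fixing its boundary. Outside the polygon nothing changes.

(2) The loop is the diagonal of a square and passes through a single cone point, of angle at most $\pi\Delta/2$. So it has an annular neighbourhood of modulus at least $c(\Delta)$, in which we perform the twist.

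(3) Slide one end of the new edge along the boundary of the face until it reaches the other end, and remove the resulting loop.
\end{proof}

Joining consecutive points by Teichm\"uller geodesics and using Lemmas \ref{qc} and \ref{lower}, we obtain the following.

\begin{corollary}\label{chain}
Let $\Gamma_0,\dots,\Gamma_n$ be maps in $\Sigma_g$ with $N$ vertices and valence at most $\Delta$, each obtained from the previous one by a move. Suppose that each has a spanning subgraph isomorphic to a fixed graph $H$. Then $X(\Gamma_0)$ and $X(\Gamma_n)$ are joined by a path on which $\lambda_i\geq c(\Delta)\mu_i(H)$ for all $1\leq i<N$.
\end{corollary}

The constant here does not depend on $n$. We next show that every surface can be brought into this model.

\begin{proposition}\label{disc}
There are universal integers $A\geq2$ and $\Delta_0$ with the following property. For every $X\in\sT_g$ there is a map $\Gamma\subset\Sigma_g$, with exactly $N=Ag$ vertices and valence at most $\Delta_0$, such that
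\begin{enumerate}
\item $\mu_i(\Gamma)\geq c\lambda_i(X)$ for all $1\leq i<N$;
\item $X$ is joined to $X(\Gamma)$ by a path on which $\lambda_i\geq c\lambda_i(X)$ for all $1\leq i<N$.
\end{enumerate}
In particular, $\lambda_i(X)\leq C$ for all $i\leq2g-2$.
\end{proposition}
\begin{proof}
Consider the simple closed geodesics of lengths $\ell_j<\frac14$. By the Collar Lemma \cite[Theorem 4.1.1]{Buser}, they have disjoint collars with boundary circles of length greater than $2$. The metric on a collar is
\[d\rho^2+\ell_j^2\cosh^2\rho\,d\theta^2=(\ell_j\cosh\rho)^2(dy^2+d\theta^2),\qquad\theta\in\mathbb R/\mathbb Z.\]
Let $D_j=\{\ell_j\cosh\rho<\frac12\}$, and let $B_j^\pm$ be the two components of $\{\frac12\leq\ell_j\cosh\rho\leq2\}$. In the flat coordinate $y$, the cylinder $D_j$ has height $M_j=2\arccos(2\ell_j)/\ell_j>8$, and $B_j^\pm$ has height between $\frac32$ and $2$. Put $K=X\setminus\bigcup D_j$, with the metric of $X$. For $0\leq s\leq1$, let $X^s\in\sT_g$ be obtained by replacing each $D_j$ with a flat cylinder of height $sM_j$. This is a continuous path, and $X^1=X$.

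For $f\in H^1(K)$, let $m_j^\pm$ be its means on the two boundary circles of $D_j$, and put
\[q(f)=\int_K|\nabla f|^2+\sum_j\frac{(m_j^+-m_j^-)^2}{M_j}.\]
Let $\nu_0\leq\nu_1\leq\cdots$ be the eigenvalues of $q$ on $L^2(K)$.

\smallskip
\emph{Step 1: $\lambda_i(X)\leq C\nu_i$.} Extend $f$ to $D_j$ as follows. On the cylinder of height one at each end, reflect $f$ and cut it off to the constant $m_j^\pm$. In between, interpolate linearly in $y$. By the Poincar\'e inequality on $B_j^\pm$, this linear extension has energy at most $Cq(f)$. Its norm is at least $\|f\|_K$.

\smallskip
\emph{Step 2: the map.} The surface $X^0$ is $K$ with its boundary circles glued in pairs. Give it the conformal metric inherited from $K$. After smoothing the conformal factor on each $B_j^-\cup B_j^+$, which changes it by a bounded factor, the curvature is bounded, the injectivity radius is bounded below, and the area is at most $Cg$. Such a surface is uniformly bi-Lipschitz to a complex of unit equilateral triangles of bounded valence (see for example \cite{BDG}).

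The number of triangles is at most $Cg$ by area, and at least $4g-2$ by Euler's formula. After boundedly many stellar subdivisions in each triangle, we may therefore assume that there are exactly $Ag$ vertices. Let $\Gamma$ be the $1$-skeleton. Its square structure is uniformly bi-Lipschitz to the equilateral one, so
\begin{equation}\label{near}
d_T(X^0,X(\Gamma))\leq C.
\end{equation}
Extending functions on the vertices linearly over the triangles gives $\nu_i\leq C\mu_i(\Gamma)$ for $i<N$, since these extensions have $m_j^+=m_j^-$. With Step 1 this proves (1). It also shows that $\nu_i\leq C$ and $\lambda_i(X)\leq C$ for $i<N$.

\smallskip
\emph{Step 3: the path.} Let $f$ be smooth on $X^s$. The Cauchy--Schwarz inequality on the inserted cylinders gives $q(f|_K)\leq\sE(f)$.

A point of $K$ at distance at least $\frac1{10}$ from $\partial K$ is the center of a hyperbolic disc of radius $\frac1{10}$ immersed in $K$. Any other point of $K$ is the center of a flat unit disc immersed in the cylinder formed by $B_j^-$, $B_j^+$ and the piece between them. By Schwarz--Pick, the hyperbolic metric of $X^s$ is thus at most $C$ times that of $X$ on $K$.

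To treat an inserted cylinder, apply \eqref{annulus} to $\chi_jf$, where $\chi_j$ equals $1$ on that cylinder and decreases linearly to $0$ across $B_j^\pm$. Summing over $j$, we find
\[\|f\|^2_{X^s}\leq C\big(\|f\|_K^2+\sE(f)\big).\]
Hence $\lambda_i(X^s)\geq c\,\nu_i/(1+\nu_i)\geq c\lambda_i(X)$ for $i<N$. Together with \eqref{near} and Lemma \ref{qc}, this proves (2).
\end{proof}

\section{Moving handles}\label{sec-tubes}
\begin{def*}
To \emph{attach a tube} to a ribbon graph, insert two triples of consecutive half-edges into its corners. These triples are the \emph{feet} of the tube. Join the two outer half-edges of each foot, which gives loops $a$ and $a'$, and join the two middle half-edges, which gives an edge $e$.

A \emph{configuration} is a map in $\Sigma_g$ obtained by attaching tubes to a ribbon graph $Y$, called its \emph{base}. Several feet may stand side by side in one corner of $Y$.
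\end{def*}

Geometrically, we remove two small discs bounded by $a$ and $a'$ and connect the holes by a cylinder, along which $e$ runs. The old faces persist, and the cylinder cut along $e$ is one new face. The genus increases by one, so a configuration has $g-\operatorname{genus}(Y)$ tubes. As a graph, it contains $Y$ and one edge joining the two feet of each tube.

\begin{lemma}\label{remove}
Let $e$ be an edge of the base $Y$ of a configuration with at least two vertices, and suppose that $Y-e$ is connected. Then a sequence of moves leads to a configuration with base $Y-e$, with the same tubes as before and at most one new tube, whose feet are at the ends of $e$. Every intermediate map consists of $Y-e$, the old tubes, and at most three more edges.
\end{lemma}
\begin{proof}
If the two sides of $e$ lie in different faces, then removing $e$ leaves a map, and Lemma \ref{moves}(3) applies.

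Otherwise one face runs along both sides of $e$. In this face, draw a loop $a$ joining the two corners adjacent to the first end of $e$. One of the two resulting faces contains both sides of $e$, and hence both corners adjacent to its second end. Join these corners by a loop $a'$. Now $a,e,a'$ form a tube, and Lemma \ref{moves}(3) applies to each of the two additions.
\end{proof}

Consider a tube $(a,e,a')$ in a configuration. Let $Z$ be the ribbon graph obtained by deleting $a$ and $e$ and keeping everything else. It is a map in a closed surface $\Sigma'$ of genus $g-1$, in which $a'$ bounds a face $D'$. The foot at $a$ stands in a corner of $Z$. Call a corner of $Z$ \emph{admissible} if it is not the corner of $D'$.

\begin{lemma}\label{foot}
By slides that leave the ribbon graph $Z$ unchanged, the foot can be moved to any admissible corner. Its route can be chosen in any homotopy class of paths in $\Sigma'\setminus D'$.
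\end{lemma}
\begin{proof}
Let $h$ be a half-edge of $Z$ next to the foot. Sliding the three half-edges of the foot one after another along the edge of $h$ brings the foot to the next corner of its face. If $h$ does not belong to $a'$, we can instead slide $h$ along the loop $a$. This brings the foot across $h$, to the next corner at the same vertex.

Steps of the second kind connect all admissible corners at a vertex. Steps of the first kind run along every edge of $Z$ on at least one side. So the foot can follow any edge path in $Z$, and $Z$ is the $1$-skeleton of $\Sigma'\setminus D'$.
\end{proof}

We now fix a standard configuration $\Gamma_*$ for each $g$. Its base is a path $P$ with vertices $1,\dots,N$, where $N=Ag$. The base has genus zero, so there are $g$ tubes. At most $g/8$ of them have as their edges an overlay for $P$, as in Lemma \ref{overlay}. The $j$-th of the remaining tubes has both feet at the vertex $j$. We fix the overlay and the cyclic orders once and for all, choose an embedding of $\Gamma_*$ in $\Sigma_g$, and put $X_*=X(\Gamma_*)$.

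The map $\Gamma_*$ has bounded valence. It contains the spanning subgraph $H_*$ formed by $P$ and the overlay, and $\mu_1(H_*)\geq c$.

\begin{proposition}\label{inv}
There is a universal $c_0>0$ such that, for every $\varphi\in\Mod_g$, the points $X_*$ and $\varphi X_*$ are joined by a path on which $\lambda_1\geq c_0$.
\end{proposition}
\begin{proof}
For $c_0\leq\lambda_1(X_*)$, the classes $\varphi$ with this property form a subgroup $G$, namely the stabilizer of a path component of $\{\lambda_1\geq c_0\}$. Choose a tube $(a,e,a')$ outside the overlay. Then $e$ is a loop that crosses $a$ once. By Lemmas \ref{qc}, \ref{lower} and \ref{moves}(2), we have $T_a,T_e\in G$ if $c_0$ is small enough.

Cut $\Sigma_g$ along the core curve of the tube, which is isotopic to $a$, and collapse the two boundary circles to points $p$ and $p'$. We obtain the surface $\Sigma'$, with $p'\in D'$. Using Lemma \ref{foot}, move the foot at $p$ around any loop in $\Sigma'\setminus\{p'\}$ and back to its corner. The resulting map is $\psi(\Gamma_*)$ for a mapping class $\psi$ that preserves $a$. On $(\Sigma',p,p')$ this class is the point push of $p$ along the chosen loop or its inverse. All intermediate maps have bounded valence and contain $H_*$. So $\psi\in G$ by Corollary \ref{chain}, for a universal choice of $c_0$. Thus every point push of $p$ has a lift in $G$.

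Let $b$ be any simple closed curve that crosses the core curve once. Then $e$ and $b$ give embedded arcs from $p$ to $p'$ in $\Sigma'$. Shrink the first arc towards $p'$, and then extend it along the second. This is realized by an isotopy of $\Sigma'$ that fixes $p'$ and returns $p$ to its place. Hence a point push of $p$ carries the first arc to the second. If $\psi\in G$ is a lift of this push, then $b=T_a^n\psi(e)$ for some integer $n$. Therefore $T_b$ is conjugate to $T_e$ by an element of $G$, and so $T_b\in G$. Lemma \ref{gen} now gives $G=\Mod_g$.
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{sec-proof}

\begin{proof}[Proof of Proposition \ref{dp}]
Let $\sU_g$ be the path component of $X_*$ in $\{\lambda_1\geq c_0\}$. It is $\Mod_g$-invariant by Proposition \ref{inv}. It remains to join a given $X\in\sT_g$ to the orbit of $X_*$. Throughout, $1\leq i\leq2g-2$, so that $i<N$.

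By Proposition \ref{disc}, we can first move $X$ to $X(\Gamma)$, where $\Gamma$ has $N$ vertices, valence at most $\Delta_0$, and $\mu_i(\Gamma)\geq c\lambda_i(X)$. We regard $\Gamma$ as a configuration without tubes and transform it in four steps.

\medskip
\emph{Step 1: freeing half of the handles.}
Let $m$ be the number of edges of $\Gamma$ and $b$ its first Betti number. Then $2g\leq b\leq m\leq A\Delta_0g$. Apply Lemma \ref{sparse} with $\delta=(2A\Delta_0)^{-1}$. We obtain a connected spanning subgraph $W$, with first Betti number at most $g/2+1$, such that $\sE_\Gamma\leq C\sE_W$. In particular,
\begin{equation}\label{W}
\mu_i(W)\geq c\,\mu_i(\Gamma)\geq c\lambda_i(X).
\end{equation}
Remove the edges outside $W$ from the base, one at a time, by Lemma \ref{remove}. This leads to a configuration with base $W$. The ribbon graph $W$ has genus at most $g/4+1/2\leq g/2$, so there are at least $g/2$ tubes.

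\medskip
\emph{Step 2: building an expander.}
Choose a spanning tree $R$ of $W$ and an overlay for $R$. By Lemma \ref{foot}, we can move the feet of at most $g/8$ tubes, one foot at a time, so that the edges of these tubes form the overlay. Let $H$ be the union of $R$ and this overlay. Then $\mu_1(H)\geq c$.

Every map in Steps 1 and 2 contains $W$.

\medskip
\emph{Step 3: dismantling the base.}
Remove the edges of $W$ outside $R$ by Lemma \ref{remove}. The base is now a tree in the sphere, and there are $g$ tubes. Choose one corner of $R$ at each vertex, and list these $N$ corners in the order in which they occur along the single face of $R$. Join each to the next by disjoint arcs in this face, using Lemma \ref{moves}(3). This adds to the base a path through all the vertices, which we identify with $P$.

Next take tubes that are not used in $H$, and move their feet so that they form the overlay of $\Gamma_*$. At each vertex we place these feet in the cyclic order prescribed by $\Gamma_*$, relative to one another and to the edges of $P$. There are enough tubes, since the two overlays together use at most $g/4$.

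Every map in Step 3 contains $H$, and the last one also contains $H_*$.

\medskip
\emph{Step 4: the standard form.}
Remove the edges of $R$ by Lemma \ref{remove}. The base has genus zero, so no new tubes appear. Then move the feet of all tubes outside the overlay of $P$, one at a time, to the positions prescribed by $\Gamma_*$. The result is isomorphic to $\Gamma_*$ as a ribbon graph. The corresponding point of $\sT_g$ therefore lies in $\Mod_g\cdot X_*\subset\sU_g$.

Every map in Step 4 contains $H_*$.

\medskip
We check that the valence stays bounded. The base is always a subgraph of $\Gamma\cup P$. A vertex receives at most $\Delta_0$ feet from Lemma \ref{remove}, at most $3\Delta_0+6$ feet from the two overlays, and at most two feet in Step 4. Apart from these, at most three edges are being added, removed or moved at any time. So all the maps have valence at most a universal constant $\Delta$.

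We may thus apply Corollary \ref{chain} three times, with the subgraphs $W$, $H$ and $H_*$. During Steps 1 and 2 we get $\lambda_i\geq c\lambda_i(X)$, by \eqref{W}. During Steps 3 and 4 we get $\lambda_i\geq\lambda_1\geq c$. Since $\lambda_i(X)\leq C$ by Proposition \ref{disc}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Join $X$ and $X'$ to $\sU_g$ by Proposition \ref{dp}, and join the two endpoints inside $\sU_g$. Along the resulting path,
\[\lambda_i\geq\min\{c_1\lambda_i(X),\,c_1\lambda_i(X'),\,c_0\}\qquad(1\leq i\leq2g-2).\]
As $\lambda_i(X)\leq C$ in this range, the right side is at least $c\min\{\lambda_i(X),\lambda_i(X')\}$.
\end{proof}

\begin{rem*}
Our method loses a constant factor when it passes to a graph, and again in Lemma \ref{sparse}. It therefore leaves open the sharp question: given $\epsilon>0$, are any two points $X,X'\in\sT_g$ of large genus joined by a path on which $\lambda_1\geq\min\{\lambda_1(X),\lambda_1(X')\}-\epsilon$?
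\end{rem*}

\end{document}
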